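# On the Instability of Continuous Symmetry Breaking in Two-Dimensional Ground States

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

### 1.1 The Physical Context

Thermal fluctuations prevent a two-dimensional spin system with short-range forces from breaking a continuous symmetry [MW, FP]. At zero temperature this obstacle disappears. The Heisenberg ferromagnet has fully aligned ground states, and long-range order has been proved for the ground states of the quantum XY model and of the antiferromagnet of spin at least 1 [NP, KLS]. Such order is regarded as the signature of a broken symmetry. For homogeneous systems this connection was made precise by Koma and Tasaki [KT, Ta].

One would like to know how robust these ordered states are. The mildest perturbations are those which add a single bounded operator $V$ to the whole, infinitely extended Hamiltonian $H$. At positive temperature they are completely understood. By a theorem of Araki [Ar; BR, Cor. 5.4.5], the equilibrium phases of $H$ and of $H+V$ live in the same representations, so a broken symmetry stays broken.

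For ground states, the stability theorems known to us need a spectral gap in some form, as in [HTW], or a finite symmetry group and a Peierls condition, as in [YL]. They do not apply in the presence of Goldstone modes. On the other side, the known ways of destroying a magnetisation by symmetric perturbations, such as weak long-range antialigning forces [So, BC], use perturbations of infinite total norm. This leaves a basic question, to which we know of no earlier answer: *does the breaking of a continuous symmetry at zero temperature survive small bounded symmetric perturbations?*

We show that in two dimensions it does not. For a generic symmetric $V$, and hence for some $V$ of arbitrarily small norm, the following holds.

- The symmetry is unbroken in every pure ground state of $H+V$ which has long-range order (Theorem 4.1). This is a Mermin–Wagner theorem at zero temperature. It needs neither translation invariance nor reflection positivity.
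- A given magnetised ground state of $H$ is turned by $V$ into a unique ground state of $H+V$. This state is pure and exactly invariant, although it retains the order on arbitrarily large scales (Theorem 4.3).

In three or more dimensions, by contrast, the magnetisation of the standard models survives every bounded perturbation (Theorem 5.3).

The mechanism starts from the familiar fact that in the plane a large region can be rotated against its surroundings at an arbitrarily small cost in energy. This easily makes the direction of the magnetisation wander with the distance, much as in the example of Buchholz and Wanzenberg [BW]. But a wandering direction still breaks the symmetry. To restore it, differently rotated configurations have to be superposed coherently, on infinitely many scales. A related construction is known for the free electromagnetic field. There Kraus, Polley and Reents [KPR] obtained irreducible "infravacuum" representations, which absorb infrared shifts of the field, by squeezing soft modes on a sequence of scales. Their construction is Gaussian and explicit. Here the system is interacting, its ground states are unknown, and the perturbation must enforce the superposition in all of them at once.

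### 1.2 The Mathematical Framework

Let $\mathfrak A$ be the quasilocal C\*-algebra of a spin system on $\mathbb Z^d$, with the same finite-dimensional Hilbert space at each site. We write $\Lambda_L=\{-L,\dots,L\}^d$ and denote its subalgebra by $\mathfrak A_L$.

Let $G$ be a compact connected Lie group of positive dimension. It acts on each site by a continuous unitary representation $u$, and on $\mathfrak A$ by $\gamma_g=\mathrm{Ad}\bigotimes_x u(g)$. We put $\bar a=\int_G\gamma_g(a)\,dg$. The self-adjoint invariant elements of $\mathfrak A$ form a separable real Banach space $\mathfrak V$, in which the local ones are dense. A property is *generic* if it holds on a dense $G_\delta$ subset of $\mathfrak V$.

A *Hamiltonian* is a formal sum $H=\sum_Z\Phi(Z)$ over finite sets $Z$. Each $\Phi(Z)\in\mathfrak V$ is localised in $Z$, and the norms and diameters of the nonzero terms are uniformly bounded. If $V\in\mathfrak V$ is local, then $H+V$ is again a Hamiltonian. For any self-adjoint $V\in\mathfrak A$, the derivation $\delta_V=i[H+V,\,\cdot\,]$ generates a dynamics and has the local elements as a core [BR, 6.2.4 and 5.4.1].

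A *positive implementation* of $H+V$ consists of a representation on a separable Hilbert space and a self-adjoint operator $K\ge0$ which generates the dynamics there. We omit the symbol for the representation, and read inequalities involving $K$ in the sense of forms.

A state $\omega$ is a *ground state* if $-i\omega(a^*\delta_V(a))\ge0$ for all local $a$. Its GNS representation $\pi_\omega$ then has a positive implementation $H_\omega$ which annihilates the cyclic vector $\Omega$. Moreover, $H_\omega$ is affiliated with $\pi_\omega(\mathfrak A)''$, and the local excitations of $\Omega$ form a core for it [BR, 5.3.19]. The symmetry is called *unbroken* in a pure state $\omega$ if $\pi_\omega\circ\gamma_g\cong\pi_\omega$ for all $g\in G$.

Order is measured by a fixed *order observable*. This consists of an irreducible real orthogonal representation $D$ of $G$ on $\mathbb R^k$ with finite kernel, and of $k$-tuples $m_x$ of self-adjoint operators, localised within a fixed distance of $x$, such that
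$$\gamma_g^{-1}(m_x)=D(g)m_x,\qquad \|z\cdot m_x\|\le|z|\quad(z\in\mathbb R^k).$$
If $G$ is $U(1)$ or simple, every nontrivial irreducible $D$ has finite kernel. For $0<c\le1$ we put
$$M_L=\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}m_x,\qquad |M_L|^2=\sum_{a=1}^k(M_L^a)^2,\qquad \vartheta_L^c=\min\bigl(|M_L|^2/c,\,1\bigr).$$

**Definition:** Let $p(\omega)=\sup_c\liminf_L\omega(\vartheta^c_L)$. The state $\omega$ has *long-range order* if $p(\omega)>0$, or equivalently if $\liminf_L\omega(|M_L|^2)>0$. The order is *complete* if $p(\omega)=1$.

**Remark:** If the symmetry is unbroken in a pure state $\omega$, then $\omega(M_L)\to0$. Indeed, $M_L$ is a central sequence, so $\pi_\omega(M_L)-\omega(M_L)\to0$ weakly. Hence $(D(g)^{-1}-1)\,\omega(M_L)\to0$ for each $g$, and it remains to integrate over $G$.

### 1.3 Structure of This Paper

In **Chapter 2** we introduce an algebra of operations which cost asymptotically no energy. In **Chapter 3** it is used to construct the terms from which the perturbations are built. **Chapter 4** contains the two restoration theorems. In **Chapter 5** they are applied to the standard models and contrasted with higher dimensions. **Chapter 6** discusses their scope. An elementary averaging lemma is proved in **Appendix A**.

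## 2 Slow Observables

Throughout Chapters 2–4 we assume $d\le2$.

### 2.1 A Commutator Estimate

A small double commutator with $H$ is the classical source of low-lying states [HL, KT]. We need an operator version of this fact which is uniform in the representation.

**Lemma 2.1** *Let $Q$ be local and self-adjoint, with $\|[Q,[Q,H]]\|\le\eta$. For every positive implementation $K$ of $H$ and every $s>0$,*
$$\bigl\|[Q,s(K+s)^{-1}]\bigr\|\le\sqrt{\eta/2s}.$$

*Proof:* Put $C=i[H,Q]$. Taylor's formula gives
$$0\le e^{-i\theta Q}Ke^{i\theta Q}\le K+\theta C+\theta^2\eta/2 .$$
The two choices $\theta=\pm\sqrt{2s/\eta}$ show that $\|(K+s)^{-1/2}C(K+s)^{-1/2}\|\le\sqrt{\eta/2s}$. The assertion follows from $[Q,(K+s)^{-1}]=-i(K+s)^{-1}C(K+s)^{-1}$. ∎

Let $\mathfrak Q$ be the C\*-algebra of bounded sequences in $\mathfrak A$ modulo null sequences. It contains $\mathfrak A$ as the constant sequences.

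**Definition:** An element $(x_n)$ of $\mathfrak Q$ is *slow* if, for each $s>0$, one has $\|[x_n,(K+s)^{-1}]\|\to0$ uniformly in all positive implementations $K$ of $H$.

The slow elements form a unital C\*-subalgebra of $\mathfrak Q$. We will use two kinds.

First, finite range gives $\|[M^a_L,[M^a_L,H]]\|=O(1/|\Lambda_L|)$. So $(M^a_{L_n})$ is slow whenever $L_n\to\infty$.

The second kind are the twists used in proofs of the Mermin–Wagner theorem [FP]. For each $g\in G$ fix $X$ with $g=\exp X$, and write $u(\exp \theta X)=e^{i\theta q}$. For a finitely supported real function $f$ put
$$Q=\sum_xf(x)q_x,\qquad W(f,g)=e^{iQ},\qquad \mathcal D(f)=\sum_{\langle xy\rangle}(f(x)-f(y))^2,$$
where the last sum runs over nearest-neighbour bonds.

Both $\Phi(Z)$ and $Q$ commute with $\sum_{x\in Z}q_x$. In $[Q,[Q,\Phi(Z)]]$ we may therefore subtract from $f$ its value at one point of $Z$. This gives $\|[Q,[Q,H]]\|\le \mathrm{const}\cdot\mathcal D(f)$. Hence $(W(f_n,g))$ is slow if $\mathcal D(f_n)\to0$.

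### 2.2 Nested Scales

Since $d\le2$, there are finitely supported functions which equal 1 on a given box and have arbitrarily small $\mathcal D$. One may take them linear in $\log|x|$ across a wide annulus. This is the only place where the dimension enters.

Fix $r\in\mathbb N$. For each $n$ choose, in this order, $f_{0,n},L_{1,n},f_{1,n},\dots,L_{r,n},f_{r,n}$ such that

- $\mathcal D(f_{j,n})\le1/n$, and $f_{0,n}=1$ on $\Lambda_n$;
- $\Lambda_{L_{j,n}}$ contains the support of $f_{j-1,n}$ and has at least $n$ times as many points;
- $f_{j,n}=1$ on $\Lambda_{L_{j,n}}$ and on the supports of all $m_x$ with $x\in\Lambda_{L_{j,n}}$.

This defines the following slow elements, for $j=1,\dots,r$:
$$Y_j=(M_{L_{j,n}})_n,\qquad W_j(g)=\bigl(W(f_{j,n}-f_{j-1,n},\,g)\bigr)_n,\qquad U(g)=\bigl(W(f_{r,n},g)\bigr)_n .$$

**Lemma 2.2** *The following holds in $\mathfrak Q$.*

i. *The components of $Y_1,\dots,Y_r$ commute with each other and with $\mathfrak A$. Their joint spectrum lies in $\mathbb B^r$, where $\mathbb B$ is the unit ball of $\mathbb R^k$.*

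ii. *$W_j(g)$ commutes with $\mathfrak A$ and with $Y_i$ for $i\ne j$, and $W_j(g)^*Y_jW_j(g)=D(g)Y_j$.*

iii. *$U(g)^*aU(g)=\gamma_g^{-1}(a)$ for $a\in\mathfrak A$, and $U(g)^*Y_jU(g)=D(g)Y_j$.*

*Proof:* i. The commutators in question are of the order of an inverse volume, and $\|z\cdot Y_j\|\le|z|$.

ii. The function $f_{j,n}-f_{j-1,n}$ vanishes on $\Lambda_n$ and on the support of $M_{L_{i,n}}$ for $i<j$. It equals 1 on the support of all but a fraction $O(1/n)$ of the terms of $M_{L_{j,n}}$. For $i>j$ its support meets only a fraction $O(1/n)$ of the terms of $M_{L_{i,n}}$.

iii. This holds because $f_{r,n}=1$ on all the regions concerned. ∎

By Part i there is a \*-homomorphism $F\mapsto F(Y)$ from $C(\mathbb B^r,\mathfrak A)$ into $\mathfrak Q$. It intertwines the termwise action of $G$ with the action $(gF)(y)=\gamma_g(F(D(g)^{-1}y))$.

If $F$ is invariant, then $F(Y)$ has a representative sequence of invariant elements. To see this, note that for a polynomial $F$ the obvious representative has equicontinuous $G$-orbits, so that termwise averaging corresponds to averaging $F$. The general case follows by uniform approximation.

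### 2.3 Steering the Order

Fix $c,\epsilon\in(0,1]$. For $y\in\mathbb B^r$ and unit vectors $w_j\in\mathbb R^k$ put
$$P(y)=\frac1r\sum_{j=1}^r\min(|y_j|^2/c,\,1),\qquad \Xi(y)=\frac1r\sum_{j=1}^r y_jw_j^{T}.$$
The number $P$ measures how many of the scales are ordered. The $k\times k$ matrix $\Xi$ will serve as a classical reference frame. Under a common rotation of all $y_j$ it transforms as $\Xi\mapsto D(g)\Xi$. Matrices are given the Hilbert–Schmidt norm.

Lemma A.1 provides a choice of the $w_j$, an integer $R$, and a matrix $\Xi_0=\sigma\mathbf 1$ with $\sigma>0$, all independent of $r$, with the following property. If $r$ is a multiple of $R$ and $P(y)\ge\epsilon$, then there are $g_1,\dots,g_r\in G$ with
$$\bigl\|\Xi\bigl(D(g_1)y_1,\dots,D(g_r)y_r\bigr)-\Xi_0\bigr\|\le r^{-1/2}.\tag{2.1}$$

From now on $r$ is a multiple of $R$. We write $P$ and $\Xi$ also for $P(Y)$ and $\Xi(Y)$, and put $\psi=(P-\epsilon)_+$. The element $P$ is represented by
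$$P^{(n)}=\frac1r\sum_{j=1}^r\vartheta^c_{L_{j,n}}.$$

**Lemma 2.3** *There are finitely many slow elements $X_l$, commuting with $\mathfrak A$, such that $\sum_lX_l^*X_l=\psi$. They satisfy $\kappa(\Xi)X_l=X_l$ for every continuous function $\kappa$ which equals 1 on the ball of radius $2r^{-1/2}$ around $\Xi_0$.*

*Proof:* By (2.1) and compactness, finitely many open sets $O_l$ cover $\{y:P(y)\ge\epsilon\}$, such that on $O_l$ one fixed tuple $(g_1^l,\dots,g_r^l)$ moves $\Xi$ into that ball. Choose continuous real functions $\chi_l$ which vanish outside $O_l$ and satisfy $\sum_l\chi_l^2=(P-\epsilon)_+$. By Lemma 2.2, the elements
$$X_l=W_1(g^l_1)\cdots W_r(g^l_r)\,\chi_l(Y)$$
have the required properties. ∎

## 3 Symmetry Detectors

We now construct invariant operators $e$ with two properties. A state in which $e$ is close to 1 is nearly invariant on a given box. And $e$ can be brought close to 1 at almost no cost in energy, provided only that the system is ordered on large scales.

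**Proposition 3.1** *Let $H$ be a Hamiltonian, let $t,c,\epsilon\in(0,1]$, and let $\ell\ge1$ and $N\ge2$ be integers. There are operators $P_1,\dots,P_N$, each an arithmetic mean of finitely many $\vartheta_L^c$ with $L\ge\ell$, and positive contractions $e_{ij}\in\mathfrak V$ for $i<j$, with these properties:*

i. *$\|e_{ij}(a-\bar a)e_{ij}\|\le3\epsilon\|a\|$ for all $a\in\mathfrak A_\ell$.*

ii. *If a positive implementation $K$ of $H$ satisfies $K\ge t\,e_{ij}$, then*
$$K\ge t\,(\mathrm{Re}\,P_iP_j-9\epsilon).$$

The proof takes two steps. The first gives a detector which is not invariant, and the second refers it to a frame on a much larger scale. In both steps $K$ is replaced by the bounded operator
$$T=K(t+\epsilon K)^{-1},\qquad 0\le T\le K/t,\qquad \|T\|\le1/\epsilon.$$
Slow sequences commute asymptotically with $T$, uniformly in $K$. The function $x\mapsto x/(1+\epsilon x)$ is operator monotone, and it is at least $x-\epsilon$ on $[0,1]$. Thus for $0\le e\le1$,
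$$K\ge te\quad\Longrightarrow\quad T\ge e-\epsilon.\tag{3.1}$$

### 3.1 Superposing Rotations

**Lemma 3.2** *For all sufficiently large $r$, and then for all sufficiently large $n$, there are a positive contraction $b\in\mathfrak A$ and a map $\Theta(x)=\sum_lZ_l^*xZ_l$, with finitely many $Z_l\in\mathfrak A$, such that:*

i. *$b$ is invariant under $\ker D$, and $\|b(a-\bar a)b\|\le2\epsilon\|a\|$ for $a\in\mathfrak A_\ell$;*

ii. *$\Theta(b)\ge P^{(n)}-2\epsilon$ and $\Theta(1)\le2$, and $\|\Theta(T)-T\|\le\epsilon$ for every positive implementation of $H$.*

*Proof:* Choose $g_1,\dots,g_J\in G$ such that the matrices $D(g_\alpha)$ are pairwise distinct and
$$\Bigl\|\frac1J\sum_{\alpha}\gamma_{g_\alpha}^{-1}(a)-\bar a\Bigr\|\le\epsilon\|a\|,\qquad a\in\mathfrak A_\ell .$$
A sufficiently long Haar-random sample does this, since $\mathfrak A_\ell$ is finite-dimensional.

Choose a continuous function $0\le\kappa\le1$ on the matrices which equals 1 near $\Xi_0$. We take its support so small that the functions $\kappa_\alpha=\kappa(D(g_\alpha)^{-1}\,\cdot\,)$ have disjoint supports. Let $r$ be so large that Lemma 2.3 applies to $\kappa$. In $\mathfrak Q$ define the slow element
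$$A=J^{-1/2}\sum_\alpha U(g_\alpha)\,\kappa(\Xi)=J^{-1/2}\sum_\alpha\kappa_\alpha(\Xi)\,U(g_\alpha).$$
Because the supports are disjoint, the cross terms in $A^*aA$ vanish:
$$A^*aA=\kappa(\Xi)^2\,\frac1J\sum_\alpha\gamma_{g_\alpha}^{-1}(a),\qquad a\in\mathfrak A .$$
In particular $A^*A=\kappa(\Xi)^2$. So $b=AA^*$ is a positive contraction, and $\|b(a-\bar a)b\|\le\epsilon\|a\|$ for $a\in\mathfrak A_\ell$. The finite normal subgroup $\ker D$ of the connected group $G$ is central. It therefore fixes the $U(g_\alpha)$ and $\Xi$, and hence $b$.

With $X_l$ from Lemma 2.3, put $Z_l=AX_l$, and add the element $Z_0=(1-\psi)^{1/2}$. All of these are slow. Since $A^*AX_l=X_l$, we obtain
$$\sum_lZ_l^*Z_l=1,\qquad \sum_lZ_l^*bZ_l\ge\psi\ge P-\epsilon .$$

Now choose representative sequences for $b$ and the $Z_l$. That of $b$ can be taken to consist of positive contractions invariant under $\ker D$. Their $n$-th terms have the asserted properties for large $n$. For the last one, use
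$$\Theta(T)-T=\sum_lZ_l^*[T,Z_l]+(\Theta(1)-1)T .\qquad ∎$$

### 3.2 Making the Detector Invariant

The operator $b$ refers to fixed axes in the internal space. Following the idea of quantum reference frames [AS], we let the order on a larger scale supply these axes.

**Lemma 3.3** *Let $b$, $\Theta$ and $P'=P^{(n')}$ be a fixed set of data obtained from Lemma 3.2. For all sufficiently large $r$, and then for all sufficiently large $n$, there is a positive contraction $e\in\mathfrak V$ which has properties i and ii of Proposition 3.1, with $P'P^{(n)}$ in place of $P_iP_j$.*

*Proof:* The orbit $\mathcal O=D(G)\Xi_0\cong G/\ker D$ is a compact submanifold of the space of matrices. On an invariant tubular neighbourhood of $\mathcal O$, the nearest-point map $\varrho$ is continuous and equivariant. Let $0\le\beta\le1$ be a continuous invariant function, supported in this neighbourhood and equal to 1 on $\mathcal O$. For a matrix $\xi$ define
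$$F(\xi)=\beta(\xi)\,\gamma_h(b),\qquad\text{where }\ \varrho(\xi)=D(h)\Xi_0,$$
and put $F=0$ outside the neighbourhood. This is well defined because $b$ is invariant under $\ker D$. It is continuous, and $F(D(g)\xi)=\gamma_g(F(\xi))$.

Hence $F(\Xi)\in\mathfrak Q$ is represented by a sequence of positive contractions $e_n\in\mathfrak V$. The estimate in Lemma 3.2 i holds for each $\gamma_h(b)$, so it holds for $F(\Xi)$. Since $\mathfrak A_\ell$ is finite-dimensional, $e_n$ has property i for large $n$.

We have $F(\Xi_0)=b$. By continuity there is a function $0\le\kappa\le1$, equal to 1 near $\Xi_0$, such that $F\ge b\kappa-\epsilon$. Let $r$ be so large that Lemma 2.3 applies to $\kappa$.

Suppose that property ii fails for infinitely many $n$, and let $K_n\ge te_n$ be corresponding positive implementations on spaces $\mathcal H_n$. Restrict all sequences to these $n$ and work in the quotient $\prod_n\mathcal B(\mathcal H_n)/\bigoplus_n\mathcal B(\mathcal H_n)$. There $T=(T_n)$ commutes with all slow elements. By (3.1),
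$$S:=T+2\epsilon\ \ge\ b\,\kappa(\Xi).$$
The $X_l$ of Lemma 2.3 commute with the positive element $S$, and also with the constant sequence $b$. Therefore
$$S\ \ge\ S\psi=\sum_lX_l^*SX_l\ \ge\ \sum_lX_l^*\,b\,\kappa(\Xi)X_l=b\,\psi .$$
Now apply $\Theta$. Its coefficients are constant sequences, so they commute with $\psi$. Lemma 3.2 ii gives
$$T+5\epsilon\ \ge\ \Theta(S)\ \ge\ \Theta(b)\,\psi\ \ge\ (P'-2\epsilon)\,\psi\ \ge\ P'P-3\epsilon .$$
Thus $K_n/t\ge T_n\ge\mathrm{Re}\,P'P^{(n)}-9\epsilon$ for all large $n$ in the subsequence. This is a contradiction. ∎

*Proof of Proposition 3.1:* We construct data $(b_j,\Theta_j,P_j)$ by induction on $j$. Choose $r$, and then $n\ge\ell$, large enough for Lemma 3.2 and for Lemma 3.3 applied to each of the earlier triples $(b_i,\Theta_i,P_i)$. Put $P_j=P^{(n)}$. Lemma 3.2 gives $b_j$ and $\Theta_j$, and Lemma 3.3 gives the $e_{ij}$ for $i<j$. ∎

## 4 Restoration of the Symmetry

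We will twice use the following consequence of the Cauchy–Schwarz inequality. If $\omega(P_i)\ge q\ge0$ for all $i$, then $\omega((\sum_iP_i)^2)\ge N^2q^2$, while $\omega(P_i^2)\le1$. Hence
$$\max_{i<j}\ \mathrm{Re}\,\omega(P_iP_j)\ \ge\ \frac{Nq^2-1}{N-1}.\tag{4.1}$$

### 4.1 Ground States with Long-Range Order

**Theorem 4.1** *Let $H$ be a Hamiltonian in dimension $d\le2$. For generic $V\in\mathfrak V$ the following holds.*

i. *The symmetry is unbroken in every pure ground state of $H+V$ which has long-range order. In particular, no pure ground state satisfies $\liminf_L|\omega(M_L)|>0$.*

ii. *Every ground state of $H+V$ with complete long-range order is $G$-invariant.*

*Proof:* Fix $N\ge2$ and $n\ge1$. For each local $V_0\in\mathfrak V$ and each $t\in(0,1]$, apply Proposition 3.1 to $H+V_0$ with $c=\epsilon=1/n$ and $\ell=n$. Let $\mathcal U_{N,n}$ be the union, over $V_0$ and $t$, of the open balls of radius $t/n$ around
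$$V_0-t\sum_{i<j}e_{ij}.$$
This set is open. It is dense because $t$ may be arbitrarily small. By Baire's theorem it suffices to consider $V\in\bigcap_{N,n}\mathcal U_{N,n}$.

Let $\omega$ be a ground state of $H+V$, and let $0<q<p(\omega)$. For given $N$ and $n$, pick one of the above balls containing $V$. The operator
$$K=H_\omega+V_0-V+t/n$$
is a positive implementation of $H+V_0$, and it satisfies
$$K\ge t\sum_{i<j}e_{ij},\qquad \langle\Omega,K\Omega\rangle\le t\sum_{i<j}\omega(e_{ij})+2t/n .$$
For large $n$, the definition of $p(\omega)$ gives $\omega(P_i)\ge q$ for all $i$. Proposition 3.1 ii and (4.1) then yield
$$\sum_{i<j}\omega(e_{ij})\ \ge\ \frac{Nq^2-1}{N-1}-\frac{11}n .\tag{4.2}$$
Let $e^{(n)}$ be one of the $e_{ij}$ with the largest expectation value. By Proposition 3.1 i,
$$\|e^{(n)}(a-\bar a)e^{(n)}\|\to0\qquad\text{for every local }a.\tag{4.3}$$

ii. Take $N=2$. Since $q$ may be arbitrarily close to 1, (4.2) shows that $\omega(e^{(n)})\to1$. Hence $e^{(n)}\Omega\to\Omega$ in norm. By (4.3), $\omega(a)=\omega(\bar a)$ for all local $a$.

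i. Take $N>q^{-2}$. By (4.2), $\liminf_n\omega(e^{(n)})>0$. Along a subsequence, $e^{(n)}\Omega$ therefore converges weakly to a vector $\Psi\ne0$. We may also assume that $\omega(e^{(n)}\cdot e^{(n)})$ converges weakly\* to a positive functional $\varphi$ with $\|\varphi\|\le1$.

By (4.3), $\varphi$ is invariant. By weak lower semicontinuity of the norm, it dominates the vector functional $\omega_\Psi$. Consequently $\varphi\ge\omega_\Psi\circ\gamma_g$ for all $g\in G$.

Inequivalent irreducible representations have orthogonal central supports in $\mathfrak A^{**}$. The representations $\pi_\omega\circ\gamma_g$ thus fall into at most $\|\Psi\|^{-2}$ equivalence classes. In other words, the subgroup $\{g:\pi_\omega\circ\gamma_g\cong\pi_\omega\}$ has finite index in $G$. A compact connected Lie group is divisible, so it has no proper subgroup of finite index. The symmetry is therefore unbroken.

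The last assertion of Part i follows from $\omega(|M_L|^2)\ge|\omega(M_L)|^2$ and the Remark in Section 1.2. ∎

### 4.2 The Fate of a Magnetised Ground State

Theorem 4.1 excludes certain ground states. We now determine what becomes of a given one. The next definition and lemma apply in every dimension.

Let $\omega_0$ be a ground state of $H$, with GNS space $\mathcal H_0$ and Hamiltonian $H_0$. For self-adjoint $V\in\mathfrak A$ put
$$\mathcal E(V)=\inf\mathrm{spec}\,(H_0+V).$$
This is a concave function of $V$, with Lipschitz constant 1.

**Definition:** The set $\mathcal G_V(\omega_0)$ of *perturbed ground states* consists of the weak\* limits of vector states $\omega_{\Psi_n}$, where the $\Psi_n\in\mathcal H_0$ are unit vectors with $\|(H_0+V-\mathcal E(V))\Psi_n\|\to0$. We call $\omega_0$ *magnetised* if $M_L$ converges strongly on $\mathcal H_0$ to a limit $M_\infty$ with $M^1_\infty\ge m_*$, for some number $m_*>0$.

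The states in $\mathcal G_V(\omega_0)$ are those reached by switching on $V$ and letting the system lose all the energy it can. They are the zero-temperature counterparts of Araki's perturbed equilibrium states.

**Lemma 4.2**

i. *$\mathcal G_V(\omega_0)$ is a nonempty compact set of ground states of $H+V$. The approximating vectors satisfy $\limsup_n\langle\Psi_n,H_0\Psi_n\rangle\le2\|V\|$.*

ii. *For $\omega\in\mathcal G_V(\omega_0)$ and all self-adjoint $V'$, one has $\mathcal E(V')\le\mathcal E(V)+\omega(V'-V)$.*

iii. *Every state dominated by a multiple of an element of $\mathcal G_V(\omega_0)$ belongs to $\mathcal G_V(\omega_0)$. In particular this set contains pure states.*

*Proof:* Put $K=H_0+V-\mathcal E(V)\ge0$. For local $a$ we have
$$Ka\Psi_n=-i\delta_V(a)\Psi_n+aK\Psi_n .\tag{4.4}$$

i. By (4.4), $-i\omega(a^*\delta_V(a))=\lim_n\langle a\Psi_n,Ka\Psi_n\rangle\ge0$. The set is nonempty by the spectral theorem, and closed by a diagonal argument. Finally, $\langle\Psi_n,H_0\Psi_n\rangle$ tends to $\mathcal E(V)-\omega(V)\le2\|V\|$.

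ii. Use the $\Psi_n$ as trial vectors for $H_0+V'$.

iii. A state dominated by a multiple of $\omega$ is given by a vector $B\Omega$ with $B\in\pi_\omega(\mathfrak A)'$. Since $H_\omega$ is affiliated with $\pi_\omega(\mathfrak A)''$, we have $H_\omega B\Omega=0$. Choose local $a_j$ with $a_j\Omega\to B\Omega$ and $H_\omega a_j\Omega\to0$. By (4.4), $\lim_n\|Ka_j\Psi_n\|=\|H_\omega a_j\Omega\|$. A diagonal sequence of the normalised vectors $a_j\Psi_n$ proves the first claim.

By Milman's theorem, the extreme points of the closed convex hull of $\mathcal G_V(\omega_0)$ lie in $\mathcal G_V(\omega_0)$. By the first claim they are pure. ∎

**Theorem 4.3** *Let $d\le2$, and let $\omega_0$ be a magnetised ground state of $H$. For generic $V\in\mathfrak V$, the set $\mathcal G_V(\omega_0)$ consists of a single state $\omega_V$. This state is pure and $G$-invariant, and*
$$\limsup_L\ \omega_V(|M_L|^2)\ge m_*^2 .$$

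*Proof:* We first note a consequence of Lemma 4.2 ii. Suppose that $\mathcal E(V_0-tB)\le\mathcal E(V_0)-t\lambda$ and $\|V-(V_0-tB)\|<t\epsilon$. Taking $V'=V_0$ gives
$$\omega(B)\ge\lambda-2\epsilon\qquad\text{for all }\omega\in\mathcal G_V(\omega_0).\tag{4.5}$$

Let $\epsilon=1/n$ and $t\in(0,1]$, and let $V_0\in\mathfrak V$ be local. Choose a unit vector $\Psi$ with $\langle\Psi,(H_0+V_0)\Psi\rangle\le\mathcal E(V_0)+t\epsilon$. Put $c=m_*^2$. Then $\vartheta_L^c\to1$ strongly on $\mathcal H_0$. So there is $\ell\ge n$ such that, for all $L\ge\ell$,
$$\omega_\Psi(\vartheta^c_L)\ge1-\epsilon,\qquad \omega_\Psi(|M_L|^2)\ge m_*^2-\epsilon .$$

Apply Proposition 3.1 to $H+V_0$ with $N=2$, and write $e=e_{12}$. The positive implementation $K=H_0+V_0-\mathcal E(V_0-te)$ satisfies $K\ge te$. By Proposition 3.1 ii and (4.1), we get $\langle\Psi,K\Psi\rangle\ge t(1-13\epsilon)$. This means
$$\mathcal E(V_0-te)\le\mathcal E(V_0)-t(1-14\epsilon).$$
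By (4.5), $\omega(e)\ge1-16/n$ for all perturbed ground states, whenever $V$ lies in a certain ball around $V_0-te$.

As in Theorem 4.1, the union of these balls is open and dense for each $n$. For $V$ in the intersection of these unions, the argument for Theorem 4.1 ii shows that every element of $\mathcal G_V(\omega_0)$ is invariant.

Next, $\Psi$ as a trial vector gives $\mathcal E(V_0-t|M_\ell|^2)\le\mathcal E(V_0)-t(m_*^2-2\epsilon)$. By (4.5), $\omega(|M_\ell|^2)\ge m_*^2-4/n$ for $V$ in a ball around $V_0-t|M_\ell|^2$. Since $\ell\ge n$, the same Baire argument gives the bound on the limit superior for generic $V$.

Finally, we use Mazur's theorem [Ma]: a continuous concave function on a separable Banach space is Gateaux differentiable on a dense $G_\delta$ set. At a point $V$ of differentiability of $\mathcal E|_{\mathfrak V}$, Lemma 4.2 ii shows that all elements of $\mathcal G_V(\omega_0)$ agree on $\mathfrak V$. If they are invariant, they coincide. The resulting single state is pure by Lemma 4.2 iii. ∎

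**Remarks:** 1. Since $\mathcal G_V(\omega_0\circ\gamma_g)=\mathcal G_V(\omega_0)\circ\gamma_g$, all rotated copies of $\omega_0$ are turned into the same state $\omega_V$.

2. The theorem also says something about the unperturbed system. The operator $H_{\omega_V}-V+\|V\|$ is a positive implementation of $H$ in the irreducible representation of $\omega_V$. By Lemma 4.2 i, $\omega_V$ is a limit of excitations of $\omega_0$ whose energies tend to at most $2\|V\|$. Thus $H$ itself has irreducible positive energy representations with unbroken symmetry, which are reached from $\omega_0$ with an arbitrarily small total energy. They are infravacua for the Goldstone modes.

## 5 Examples and the Role of the Dimension

### 5.1 The Models

We consider three nearest-neighbour models with spins $\vec S_x$ of length $S$.

| Model | $H$ | $G$ | $m_x$ |
|---|---|---|---|
| ferromagnet | $\sum_{\langle xy\rangle}(1-m_x\cdot m_y)$ | $SU(2)$ | $\vec S_x/S$ |
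| XY model | $-\sum_{\langle xy\rangle}(S^1_xS^1_y+S^2_xS^2_y)$ | $U(1)$ | $(S^1_x,S^2_x)/S$ |
| antiferromagnet | $\sum_{\langle xy\rangle}\vec S_x\cdot\vec S_y$ | $SU(2)$ | $(-1)^{x_1+\dots+x_d}\vec S_x/S$ |

We assume $d\ge2$. For the antiferromagnet in $d=2$ we also assume $S\ge1$. Let $\Delta$ denote the lattice Laplacian.

The mean ergodic theorem will be used in the following form. Let $\nu_n$ be finitely supported probability weights on $\mathbb Z^d$ which are asymptotically translation invariant in $\ell^1$. In the GNS representation of a $(2\mathbb Z)^d$-invariant state, $\sum_x\nu_n(x)m_x$ converges strongly. The limit $M_\infty$ is central, is invariant under $(2\mathbb Z)^d$, and does not depend on the weights.

**Lemma 5.1** *Each of these models has a magnetised, $(2\mathbb Z)^d$-invariant ground state $\omega_0$ such that, for some constant $C$ and all finitely supported real $f$,*
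$$H_0+\sum_x(\Delta f)(x)\,m^1_x+C\,\mathcal D(f)\ \ge\ 0 .\tag{5.1}$$

*Proof:* For the ferromagnet take the state aligned along the first axis. Regard each spin as the symmetric subspace of $2S$ spins $1/2$. Let $s_{xy}$ exchange one of these at $x$ with one at $y$. For $x\ne y$ and $\Phi_{xy}=1-m_x\cdot m_y$ one has
$$\omega_\Psi(\Phi_{xy})=\|(1-s_{xy})\Psi\|^2,\qquad |\omega_\Psi(m^1_x-m^1_y)|\le2\|(1-s_{xy})\Psi\| .\tag{5.2}$$
Summation by parts now gives (5.1) with $C=1$.

For the other two models we quote two results on tori $\mathbb T$ of even side length [DLS, NP, KLS]; see also the review [BU].

- *Gaussian domination:* (5.1) holds on $\mathbb T$, with $H_0$ replaced by $H_{\mathbb T}-\inf\mathrm{spec}\,H_{\mathbb T}$ and with $C$ independent of $\mathbb T$.
- *Long-range order:* in the zero-temperature limit of the Gibbs state on a large torus, the square of the average of $m^1_x$ over $\mathbb T$ has expectation at least some $m_*^2>0$, independent of $\mathbb T$.

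Let $\omega_*$ be a weak\* limit of these torus states. It is a ground state, invariant under translations and under $G$. The first inequality passes to local excitations of $\omega_*$, and hence to its GNS Hamiltonian.

By translation invariance and convexity of the square, the second inequality gives $\omega_*((M_L^1)^2)\ge m_*^2$ for all $L$. The distribution of $M^1_\infty$ is symmetric, by $G$-invariance. So its spectral projection $z$ for $[m_*,\infty)$ is nonzero. This projection is central, and the state given by $z\Omega/\|z\Omega\|$ has the required properties. ∎

### 5.2 Two Dimensions

By Lemma 5.1, both Theorem 4.1 and Theorem 4.3 apply to all three models. For the ferromagnet the outcome is particularly sharp.

**Proposition 5.2** *Consider the ferromagnet on $\mathbb Z^2$. For generic $V\in\mathfrak V$, every ground state $\omega$ of $H+V$ with finite exchange energy $\sum_{\langle xy\rangle}\omega(\Phi_{xy})$ is rotation invariant and satisfies $\omega(|M_L|^2)\to1$. The pure state $\omega_V$ is one of these.*

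*Proof:* Join $x$ to $y$ by a self-avoiding path with $n$ bonds. Then $s_{xy}$ is a product of exchanges along the path in which each bond occurs at most twice. By (5.2),
$$\omega(\Phi_{xy})\le4n\sum_{b\in\text{path}}\omega(\Phi_b).$$

For $x,y\in\Lambda_L$ take the path which runs first horizontally and then vertically. It has at most $4L$ bonds, and each bond lies on at most $(2L+1)^3$ such paths. Only a fraction $O(\ell/L)$ of the paths meet $\Lambda_\ell$. Averaging over $x$ and $y$ gives
$$\limsup_L\,\bigl|1-\omega(|M_L|^2)\bigr|\le8\sum_{b\not\subset\Lambda_\ell}\omega(\Phi_b),$$
and the right-hand side tends to 0 as $\ell\to\infty$.

Since $\||M_L|^2\|\le1+o(1)$ by Lemma 2.2 i, it follows that $p(\omega)=1$. So Theorem 4.1 ii applies. Finally, $\omega_V$ has exchange energy at most $2\|V\|$, by Lemma 4.2 i and Fatou's lemma. ∎

### 5.3 Three and More Dimensions

**Theorem 5.3** *Let $d\ge3$ and let $\omega_0$ be as in Lemma 5.1. For every self-adjoint $V\in\mathfrak A$, of arbitrary norm, every $\omega\in\mathcal G_V(\omega_0)$ satisfies*
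$$\liminf_L\ \omega(M^1_L)\ge m_* .$$
*In particular, $H+V$ has pure ground states in which the symmetry is broken.*

*Proof:* Replacing $f$ by its real multiples in (5.1), we obtain for unit vectors $\Psi$
$$\Bigl|\sum_x(\Delta f)(x)\,\omega_\Psi(m^1_x)\Bigr|\le2\sqrt{C\,\mathcal D(f)\,\langle\Psi,H_0\Psi\rangle}.$$

Let $\nu_L$ be the uniform probability weight on $\Lambda_L$, and let $\Pi=1+\Delta/4d$ be the lazy random walk operator. Take
$$f=\frac1{4d}\sum_{n<N}\Pi^n\nu_L,\qquad\text{so that}\qquad \Delta f=\Pi^N\nu_L-\nu_L .$$
The Fourier multiplier of $\Pi$ takes values in $[0,1]$. Hence, uniformly in $N$,
$$\mathcal D(f)\le\eta_L:=\int_{[-\pi,\pi]^d}\frac{|\hat\nu_L(\xi)|^2}{2\sum_i(1-\cos\xi_i)}\,\frac{d\xi}{(2\pi)^d}.$$
For $d\ge3$, dominated convergence gives $\eta_L\to0$.

As $N\to\infty$, the average of $m^1_x$ with the weight $\Pi^N\nu_L$ converges strongly to $M^1_\infty\ge m_*$. Thus
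$$\omega_\Psi(M^1_L)\ge m_*-2\sqrt{C\,\eta_L\,\langle\Psi,H_0\Psi\rangle}.$$
By Lemma 4.2 i, this yields $\omega(M^1_L)\ge m_*-2\sqrt{2C\eta_L\|V\|}$. The last assertion follows from Lemma 4.2 iii and the Remark in Section 1.2. ∎

## 6 Conclusions and Outlook

The invariance of the phase structure under bounded perturbations, which always holds at positive temperature, fails for two-dimensional ground states with a broken continuous symmetry. It fails for arbitrarily small symmetric perturbations, and indeed for generic ones. For the ferromagnet, the XY model and the antiferromagnet, two is exactly the borderline dimension.

Long-range order survives this restoration. Proposition 5.2 exhibits pure, rotation invariant ground states with saturated long-range order. This does not contradict [KT], where the symmetry is broken by a uniform field. Such a field is an extensive perturbation and overrides any bounded one.

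Two limitations should be stated. First, our perturbations are norm limits of local operators, and the construction gives no useful rate for their decay. We do not decide whether a strictly local impurity can restore the symmetry. Second, Theorem 4.1 makes no statement about ground states without long-range order.

It would be interesting to find the critical decay of $V$, which the logarithmic cost of a twist suggests is very slow. One may also ask for a counterpart of the present results in relativistic theories with Goldstone bosons in $2+1$ dimensions.

## Appendix A: An Averaging Argument

We prove the statement used in Section 2.3. The last step is the random sampling device known as Maurey's empirical method.

**Lemma A.1** *Let $c,\epsilon\in(0,1]$. There are $\sigma>0$, $R\in\mathbb N$ and an $R$-periodic sequence of unit vectors $w_j\in\mathbb R^k$ with the following property. Whenever $r$ is a multiple of $R$ and $y\in\mathbb B^r$ satisfies $P(y)\ge\epsilon$, inequality (2.1) holds with $\Xi_0=\sigma\mathbf 1$ for suitable $g_1,\dots,g_r\in G$.*

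*Proof:* Take $R\ge2k/(c\epsilon)$, and choose unit vectors $w_1,\dots,w_R$ of which any $k$ are linearly independent. By compactness there is $\theta>0$ such that, for each unit vector $v$, fewer than $k$ of them satisfy $|v\cdot w_j|<\theta$.

If $P(y)\ge\epsilon$, then $\frac1r\sum_j|y_j|^2\ge c\epsilon$. Since $|y_j|\le1$, the matrix $B=\frac1r\sum_j|y_j|^2w_jw_j^T$ obeys
$$v^TBv\ \ge\ \theta^2(c\epsilon-k/R)\ \ge\ \theta^2c\epsilon/2=:s .$$
Hence the vectors $z_j=sB^{-1}w_j$ have length at most 1.

The representation $D$ is irreducible and nontrivial. Thus $\int D(g)\,dg=0$, and
$$\int_G D(g)y_jy_j^TD(g)^T\,dg=\frac{|y_j|^2}k\,\mathbf 1,$$
because the left-hand side is symmetric and commutes with $D$.

It follows that $1+z_j\cdot D(g)y_j$ is a probability density on $G$. Choose the $g_j$ independently with these densities. Then $D(g_j)y_j$ has mean $|y_j|^2z_j/k$. The random matrix $\Xi(D(g_1)y_1,\dots,D(g_r)y_r)$ therefore has mean
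$$\frac sk\,B^{-1}B=\frac sk\,\mathbf 1 .$$
By independence, its mean square distance from this value is at most $1/r$. So some outcome satisfies (2.1) with $\sigma=s/k$. ∎
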